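\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{assumption}{Assumption}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\title{A uniform Meyer theorem for approximate lattices in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

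\begin{document}

\begin{abstract}
Model sets are the approximate lattices that are cut out of genuine lattices. Theorems of Meyer, Hrushovski and Machado show that in many groups there are no others, but beyond amenable groups they do so only up to commensurability. Machado asked whether, in higher rank, a fixed power of every approximate lattice contains a model set.

We prove that it does in every locally compact group whose quotient by an amenable normal subgroup is a product of non-Hermitian simple groups of higher rank. For linear groups we determine exactly which rank one factors can be allowed. We deduce Bogolyubov's theorem on Bohr sets for syndetic subsets of higher-rank lattices, co-compact or not. In the Hermitian case it is equivalent to a finiteness property of central extensions going back to Deligne. The proof glues two dynamical systems along opposite parabolic subgroups, and uses neither quasi-models nor arithmeticity.
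\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a locally compact group, always assumed second countable. A symmetric set $\Lambda\subset G$ containing $e$ is an \emph{approximate subgroup} when finitely many left translates of $\Lambda$ cover $\Lambda^2$. It is an \emph{approximate lattice} when, in addition, it is uniformly discrete and $\Lambda\mathcal F=G$ for a Borel set $\mathcal F$ of finite Haar measure. The basic examples come from \emph{cut-and-project schemes} $(G,H,\Gamma)$, where $\Gamma$ is a lattice of $G\times H$ that projects injectively to $G$ and densely to $H$. If $W\subset H$ is a symmetric relatively compact neighbourhood of $e$, the projection of $\Gamma\cap(G\times W)$ to $G$ is an approximate lattice, called a \emph{model set}. Meyer \cite{Meyer} proved that in abelian groups every approximate lattice is contained in a model set.

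We call a group $S$ \emph{semi-simple} if it is the quotient by a central subgroup of a finite product $\prod_i\mathsf S_i(k_i)$, where each $k_i$ is a local field of characteristic $0$ and each $\mathsf S_i$ is simply connected, absolutely almost simple and isotropic. The images $S_i$ of the groups $\mathsf S_i(k_i)$ are its \emph{simple factors}. Such a factor is \emph{Hermitian} if $k_i=\R$ and its symmetric space is Hermitian. Our ambient groups will have a closed amenable normal subgroup $R$ with $S=G/R$ semi-simple. All connected Lie groups are of this form. So is an open subgroup of finite index in any \emph{linear group}, by which we mean a finite product of connected linear algebraic groups over local fields of characteristic $0$.

\begin{theorem}[Uniform Meyer theorem]\label{Theorem: uniform}
Let $S$ be semi-simple, with all simple factors non-Hermitian and of rank at least $2$. There is an integer $m=m(S)$ with the following property. If $G/R=S$ with $R$ amenable, and $\Lambda$ is any approximate lattice of $G$, then $\Lambda^m$ contains a model set.
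\end{theorem}

The exponent depends neither on $R$ nor on the number of translates of $\Lambda$ needed to cover $\Lambda^2$. For $S=\SL_n(\R)$ one can take $m=432$ for all $n\geq3$.

\subsection{Historical background and main results}

Two sets are \emph{commensurable} if each is covered by finitely many translates of the other, and an approximate lattice is \emph{laminar} if it is commensurable with a model set. Bj\"orklund and Hartnick \cite{BH} asked which approximate lattices are laminar. Machado proved that all are when $G$ is amenable \cite{MaAm}, and Hrushovski did so for semi-simple $G$ by means of his quasi-model theorem \cite{Hr}. An ergodic approach in higher rank, which presupposes an invariant measure, is in \cite{MaHR}. Machado then settled the linear case \cite[Thm 1.1]{MaStr}: $\Lambda$ is laminar unless its image in some rank one factor lies in a lattice.

Commensurability, however, forgets a great deal. Call a subset of a discrete group \emph{syndetic} if finitely many of its left translates cover the group. Every symmetric syndetic subset of a lattice containing $e$ is an approximate lattice, and is laminar for trivial reasons. Yet already in $\Z$ such sets carry hidden structure. By theorems of Bogolyubov and F\o lner \cite{Bog,Fol}, the fourfold sum of such a set contains a \emph{Bohr set}, that is, the preimage of a neighbourhood of the identity under a homomorphism to a compact group. In amenable groups Machado's theorem is precise enough to include this: $\Lambda^4$ contains a model set. He showed that no exponent works in simple Lie groups of rank one \cite[Prop. 1.2]{MaDef}, and asked the following. A related question closes \cite{MaStr}.

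\begin{question}[Question 1, \cite{MaDef}]\label{Question: Machado}
Given a simple Lie group of rank at least $2$, does one exponent $m$ make $\Lambda^m$ contain a model set for all its approximate lattices $\Lambda$?
\end{question}

Theorem \ref{Theorem: uniform} answers this for all non-Hermitian groups. Since a model set inside $\Lambda^m$ is commensurable with $\Lambda$, it also gives, for the groups it covers, an independent proof of the laminarity theorems of \cite{Hr} and \cite{MaStr}, with no restriction on $R$.

Next we allow factors of rank one. Write $p_i:G\to S/\prod_{j\neq i}S_j$ for the quotient map. We call $p_i$ a \emph{lattice factor} of $\Lambda$ if $S_i$ has rank one and $p_i(\Lambda)$ is commensurable with a lattice.

\begin{theorem}[Rank one factors]\label{Theorem: dichotomy}
Suppose that $G/R=S$ with $R$ amenable and $S$ semi-simple without Hermitian factor. Let $\Lambda\subset G$ be a laminar approximate lattice.
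\begin{enumerate}
\item If $\Lambda$ has no lattice factor, then $\Lambda^m$ contains a model set, where $m$ depends only on $S$.
\item If $\Lambda$ has a lattice factor, then for each $n$ there is an approximate lattice $\Lambda'$ commensurable with $\Lambda$ such that $\Lambda'^n$ contains no model set.
\end{enumerate}
\end{theorem}

In linear groups the laminarity needed in (1) is automatic by \cite[Thm 1.1]{MaStr}, and passing to a subgroup of finite index at most doubles $m$. So for linear groups without Hermitian factor, the alternative found by Machado also governs the uniform problem.

For subsets of lattices we obtain a criterion that includes Hermitian groups. Below, $H^2(S;\T)$ is cohomology with Borel cochains. It classifies the topological central extensions of $S$ by the circle.

\begin{theorem}[Bogolyubov's theorem for lattices]\label{Theorem: Bogolyubov}
Let $\Gamma$ be a lattice in a semi-simple group $S$ such that $p_i(\Gamma)$ is dense whenever $S_i$ has rank one. The following are equivalent:
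\begin{enumerate}
\item there is $m$ such that $\Lambda^m$ contains a Bohr set for every symmetric syndetic subset $\Lambda\ni e$ of $\Gamma$;
\item only finitely many classes of $H^2(S;\T)$ vanish on some finite index subgroup of $\Gamma$.
\end{enumerate}
If $S$ has no Hermitian factor, both hold and $m$ depends only on $S$.
\end{theorem}

This applies to all irreducible higher-rank lattices. In the Hermitian case, (2) is the phenomenon that Deligne \cite{Del} derived from the congruence subgroup property, for instance for $\mathrm{Sp}_{2n}(\Z)$ with $n\geq 2$. We do not prove (2) in general, so we leave Question \ref{Question: Machado} open for Hermitian groups. Theorem \ref{Theorem: Bogolyubov} shows that any positive answer there must extend Deligne's theorem to all lattices.

\subsection{Detail of the paper}
By a theorem of Machado (Theorem \ref{Theorem: Machado}), it suffices to construct a $G$-invariant random non-empty set $X\subset G$ with $X^{-1}X$ inside a bounded power of $\Lambda$. We do this in three steps.

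\subsubsection{Boundary families}
Amenability provides a random limit of translates of $\Lambda$ that is invariant under a minimal parabolic subgroup $P^+$, and another that is invariant under the opposite subgroup $P^-$. We compare the two by recording which sets of the first kind meet which sets of the second. The use of amenability together with the Mautner phenomenon follows Burger and Monod \cite{BM}.

\subsubsection{Holonomy}
We then identify two sets of the first kind when they meet the same sets of the second kind. This is how Lov\'asz and Szegedy turn a graphon into a metric space \cite{LS}, and it is close to Zimmer's construction of isometric extensions \cite{Zim}. Our key observation is that both $P^+$ and $P^-$ act on the resulting space. Each of their elements moves the underlying sets by at most $\Lambda^6$.

\subsubsection{Central extensions}
These errors accumulate along words. In higher rank, however, we show that the two unipotent radicals generate a central extension of $S$. Without Hermitian factors its kernel is finite, and words of bounded length suffice. The passage from holonomies to central extensions is borrowed from smooth rigidity theory \cite{DK,VW}, and the Bruhat argument we use is Steinberg's \cite{St}.

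\subsection{Outline of the paper}
After the preliminaries of \S\ref{Section: Preliminaries}, the three steps occupy \S\ref{Section: Boundary}, \S\ref{Section: Holonomy} and \S\ref{Section: Rigidity}. The theorems above are proved in \S\ref{Section: Proofs}. In \S\ref{Section: Remarks} we give applications to approximate homomorphisms and minimal flows, and show that $m$ must depend on $S$.

\section{Preliminaries}\label{Section: Preliminaries}

\subsection{Approximate lattices}
The powers of an approximate lattice are approximate lattices, so they meet compact sets in finite sets. We also use the following facts.
\begin{enumerate}[label=(A\arabic*)]
\item A set covered by finitely many left translates of $B_1$, and also of $B_2$, is covered by finitely many left translates of $B_1^{-1}B_1\cap B_2^{-1}B_2$ \cite[Lem. 2.1]{MaStr}.
\item Two approximate lattices, one of which contains the other, are commensurable \cite[Lem. A.4]{Hr}.
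\item If the image of an approximate lattice in a quotient group is uniformly discrete, then it is an approximate lattice \cite[Prop. 6.2]{MaAm}.
\end{enumerate}

Closed subsets of $G$ form a compact space for the Chabauty--Fell topology, on which $G$ acts continuously by left translations.

\begin{theorem}[Thm 1.1(1), \cite{MaDef}]\label{Theorem: Machado}
Let $\Lambda\subset G$ be a uniformly discrete approximate subgroup. If the space of non-empty sets $X\subset G$ with $X^{-1}X\subset\Lambda^2$ carries a $G$-invariant Borel probability measure, then $\Lambda^8$ contains a model set.
\end{theorem}

We recall why a group containing an approximate lattice is unimodular. Choose an open set $O\ni e$ with $OO^{-1}\cap\Lambda^2=\{e\}$. For each $g$, the sets $\lambda^{-1}Og$ with $\lambda\in\Lambda$ are disjoint. So the left Haar measure satisfies
\[|Og|\leq\sum_{\lambda}|Og\cap\lambda\mathcal F|=\sum_\lambda|\lambda^{-1}Og\cap\mathcal F|\leq|\mathcal F|,\]
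and the modular function is bounded.

\subsection{Semi-simple groups}
We use the notation of \cite{BT,Mar}, transported to $S$. Thus $A$ is a maximal split torus, with centraliser $L$ and normaliser $N$. The groups $P^\pm=LU^\pm$ are opposite minimal parabolic subgroups, and $w\in N$ conjugates one to the other. Let $\Phi$ be the set of indivisible relative roots of all simple factors. For $\alpha\in\Phi$, let $U_\alpha$ be the root group with Lie algebra $\mathfrak g_\alpha\oplus\mathfrak g_{2\alpha}$, and let $A_\alpha\subset A$ be the kernel of $\alpha$. The preimage in $G$ of a subgroup $Q\subset S$ is written $Q_G$. The groups $P_G^\pm$ are amenable.

We say that $a$ \emph{contracts} $u$ if $a^jua^{-j}\to e$ as $j\to+\infty$. If $\beta\neq\pm\alpha$, some element of $A_\alpha$ contracts $U_\beta$. \emph{Mautner's lemma} says that if $a$ contracts $u$, then in any continuous unitary representation every vector fixed by $a$ is fixed by $u$. Applied to $R$-fixed vectors, it shows that in a representation of $P_G^\pm$ every $L_G$-fixed vector is $P_G^\pm$-fixed.

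\begin{enumerate}[label=(S\arabic*)]
\item $S$ is the disjoint union of the sets $U^+nU^+$ with $n\in N$. The set $U^-P^+$ is open and co-null. If $\alpha$ is simple and $e\neq u\in U_{-\alpha}$, then $u\in U_\alpha nU_\alpha$ for some $n\in N$ inducing the reflection $s_\alpha$.
\item There is $r=r(S)$ such that each element of $S$ is a product of at most $r$ elements of $U^+\cup U^-$. For $\SL_n$ one can take $r=4$.
\item Let $\alpha$ belong to a simple factor of rank at least $2$. Then $U_\alpha$ is generated by its intersections with the groups $\langle U_\beta,U_{\beta'}\rangle$, where $\beta,\beta'\in\Phi\setminus\{\pm\alpha\}$ are linearly independent and $\alpha$ is a positive combination of them.
\item $H^2(S;\T)$ is finite if $S$ has no Hermitian factor \cite{Moore,PR}. In general it contains a torus of finite index. This torus is the image under $\kappa\mapsto e^{2\pi i\kappa}$ of the space spanned by the bounded K\"ahler cocycles of the Hermitian factors \cite{GW}.
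\item If $S$ has one simple factor, then a closed subgroup of finite co-volume is a lattice or equals $S$ \cite[\S II.6]{Mar}.
\end{enumerate}

Let us justify (S2) and (S3). The groups $U^\pm$ generate $S$, so by Baire's theorem word length is bounded on compact sets. It is also bounded on the image of each simple coroot, by a computation in $\SL_2$. The product of these images with $U^+$ is co-compact, which gives (S2). For (S3), let $\mathfrak m$ be the sum of the root spaces of the factor whose roots are not proportional to $\alpha$. Then $\mathfrak m+[\mathfrak m,\mathfrak m]$ is a non-zero ideal. Hence $\mathfrak g_\alpha$ and $\mathfrak g_{2\alpha}$ are spanned by brackets of two root spaces of $\mathfrak m$, and (S3) follows by exponentiating.

\section{Boundary families of an approximate lattice}\label{Section: Boundary}

Until \S\ref{Section: Proofs} we fix $G$, $R$, $S$ as above and an approximate lattice $\Lambda\subset G$. We also fix a connected locally compact group $H$ and a countable subgroup $\Gamma$ of $\bG:=G\times H$ that projects injectively to $G$. We identify $\Gamma$ with its projection, suppose that $\Lambda\subset\Gamma$, and write $\tau:\Gamma\to H$ for the other projection. Put $\bS:=S\times H=\bG/R$. Objects indexed by $\bS$ are also regarded as indexed by $\bG$.

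\begin{assumption}\label{Assumption: cases}
One of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item $H$ is trivial and every simple factor of $S$ has rank at least $2$.
\item $(G,H,\Gamma)$ is a cut-and-project scheme, $\tau(\Lambda)$ is relatively compact, and $p_i(\Gamma)$ is dense whenever $S_i$ has rank one.
\end{enumerate}
\end{assumption}

In case (I) the group $\Gamma$ need not be discrete. In case (II) we write $Y:=\bG/\Gamma$. Since $\tau(\Gamma)$ is dense, $G$ is ergodic on $Y$, and by Mautner's lemma so is $L_G$. In both cases $\bG$ and $\bS$ are unimodular.

\subsection{The hull}
Let $Z$ consist of the non-empty sets in the closure of $\{\gamma\Lambda:\gamma\in\Gamma\}$ in $\{0,1\}^\Gamma$. It is a locally compact $\Gamma$-space, covered by the compact open sets $Z_\gamma:=\{X\in Z:\gamma\in X\}$. Every $X\in Z$ satisfies $X^{-1}X\subset\Lambda^2$.

\begin{lemma}\label{Lemma: proper}
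For each $j$, the sets $X\in Z$ that meet $\Lambda^j$ form a relatively compact subset of $Z$.
\end{lemma}

\begin{proof}
Take $F\subset\Gamma$ finite with $\Lambda^{j+1}\subset F\Lambda$. If $\gamma\Lambda$ meets $\Lambda^j$, then $\gamma\in F\Lambda$, so $\gamma\Lambda$ meets $F$. Meeting $\Lambda^j$ is an open condition and meeting $F$ is a closed one. So every $X\in Z$ that meets $\Lambda^j$ lies in $\bigcup_{\gamma\in F}Z_\gamma$.
\end{proof}

Let $\Gamma$ act on $\bG\times Z$ by $\gamma(g,X)=(g\gamma^{-1},\gamma X)$. The action is free, and it is proper because the powers of $\Lambda$ are locally finite. The same is true if $Z$ is replaced by the space of all non-empty $X\subset\Gamma$ with $X^{-1}X\subset\Lambda^j$. The map $(g,X)\mapsto gX$ identifies $\Omega:=(\bG\times Z)/\Gamma$ with a space of subsets of $\bG$. Measures on $\Omega$ correspond to $\Gamma$-invariant measures on $\bG\times Z$.

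\subsection{Existence of boundary families}

\begin{definition}
A \emph{boundary family} is a Borel family $(\varphi_s)_{s\in\bS}$ of Radon measures on $Z$ such that
\[\varphi_{ps}=\varphi_s\quad(p\in P^+),\qquad \varphi_{s\gamma^{-1}}=\gamma\varphi_s\quad(\gamma\in\Gamma),\]
and such that $dg\otimes\varphi_g$ corresponds to a $P^+_G$-ergodic probability measure on $\Omega$.
\end{definition}

\begin{proposition}\label{Proposition: existence}
A boundary family exists. In case (II) it can be chosen so that almost every $\varphi_s$ is a probability measure.
\end{proposition}

\begin{proof}
In Steps 1--3 we forget $H$ and work with $\Gamma\subset G$.

\emph{Step 1: a $P_G^+$-invariant measure.} The space $\Omega\cup\{\emptyset\}$ is compact in the Chabauty--Fell topology, by compactness of $Z_e$. The \emph{intensity} of a finite measure $\mu$ on it is the Radon measure on $G$ given by
\[f\longmapsto\int\sum_{x\in X}f(x)\,d\mu(X).\]
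By uniform discreteness it depends continuously on $\mu$. If $g$ is uniformly distributed in $\mathcal F^{-1}$, then the law of $g\Lambda$ has intensity at least $|\mathcal F|^{-1}dg$, because $\mathcal F^{-1}\Lambda=G$. The probability measures with this property form a compact convex $G$-invariant set, in which $P^+_G$ has a fixed point. Taking an ergodic component, we get a $P_G^+$-ergodic probability measure $\mu$ on $\Omega$.

\emph{Step 2: its intensity is absolutely continuous.} This is a variant of Hopf's argument. Choose $Q\subset G$ compact such that the restriction $\mu_Q$ of $\mu$ to $\{X:X\cap Q\neq\emptyset\}$ is non-zero. Let $\eta$ be a bounded compactly supported probability density on $G$. If $z\in X\cap Q$, then $X\subset z\Lambda^2$. Since $\Lambda^4$ is locally finite, it follows that $\eta*\mu_Q$ has intensity at most $c\,dg$ for some $c$. Let $\mathcal C$ be the closed convex $G$-invariant set of measures satisfying this bound.

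Choose Borel lifts $\dot u\in G$ of the elements $u\in U^-$. As $U^-P^+$ is co-null and $\mu$ is $P^+_G$-invariant, we can write
\[\eta*\mu_Q=\int_{U^-}\dot u\,(f_u\mu)\,d\rho(u),\]
where $\rho$ is a probability measure, $0\leq f_u\leq1$ and $\int f_u\,d\mu=\mu_Q(\Omega)$. Convolve with a two-sided Reiter sequence of the normal subgroup $R$. By the mean ergodic theorem, the integral stays in $\mathcal C$ when each $f_u$ is replaced by its projection to the $R$-invariant functions. So assume that each $f_u$ is $R$-invariant.

Let $\dot a\in G$ lift an element $a\in A$ contracting $U^-$. Then $\dot a^j\dot u(f_u\mu)=u_j\dot a^j(f_u\mu)$ for any lift $u_j$ of $a^jua^{-j}$, and we may take $u_j\to e$. By the mean ergodic theorem again, the Ces\`aro averages of the $\dot a^j$-translates of the integral converge weakly to a non-zero measure $f\mu\in\mathcal C$. So the restriction of $\mu$ to $\{f>0\}$ has absolutely continuous intensity. By ergodicity, countably many $P_G^+$-translates of this set cover a co-null set, and Step 2 follows.

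\emph{Step 3: disintegration.} Lift $\mu$ to $G\times Z$. The restriction of the lift to $G\times Z_\gamma$ projects to a right translate of the intensity. So the lift equals $dg\otimes\varphi_g$ with $\varphi_g$ Radon. The required identities hold almost everywhere by uniqueness of disintegration, and everywhere after a change on a null set. This settles case (I).

\emph{Step 4: case (II).} Let $W\subset H$ be a compact neighbourhood of the closure of $\tau(\Lambda^2)$. Let $\varphi_{(g,h)}$ be the restriction of $\varphi_g$ to $\{X:h\tau(X)\subset W\}$. For $X\in Z$, the Haar measure of $\{h:h\tau(X)\subset W\}$ is positive and at most $|W|$. We thus obtain a finite non-zero $P^+_G$-invariant measure on $(\bG\times Z)/\Gamma$. Its image in $Y$ is absolutely continuous, hence a multiple of the invariant measure by ergodicity. Almost every ergodic component also projects to the invariant measure of $Y$, and we disintegrate one of them.
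\end{proof}

\subsection{The opposite family}
Fix such a boundary family and call it $\varphi^+$. For $h_0\in H$ put $\varphi^-_s:=\varphi^+_{(w,h_0)s}$. This is a boundary family with $P^-$ in place of $P^+$.

\begin{lemma}\label{Lemma: meeting}
If $h_0$ is close enough to $e$, then
\[(\varphi_s^+\otimes\varphi_s^-)\{(X,X'):X\cap X'\neq\emptyset\}>0\]
for all $s$ in a set of positive measure.
\end{lemma}

\begin{proof}
Call $t\in\bS$ good if the conclusion holds with $\varphi^+_{ts}$ in place of $\varphi_s^-$. The good elements form a union of double cosets of $P^+$. The set $B=\{s:\varphi^+_s(Z_e)>0\}$ has positive measure, hence so does $B\cap t^{-1}B$ for $t$ near $e$. Such $t$ are good. Since $P^+wP^+$ is dense in $S$, the lemma follows.
\end{proof}

We fix such an $h_0$. In case (II) it will be chosen outside a null set, specified in \S\ref{Subsection: bundles}.

\section{Holonomy}\label{Section: Holonomy}

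Let $\cH_s$ be the real Hilbert space $L^2(Z,\varphi_s^-)$. For $X\in Z$, let $\psi_s(X)$ be the indicator function of $\{X'\in Z:X'\cap X\neq\emptyset\}$. It lies in $\cH_s$ by Lemma \ref{Lemma: proper}.

\subsection{Invariance of correlations}
For $n\geq1$ and either sign, put
\[t^\pm_n(s;X_1,\dots,X_n):=\varphi_s^\mp\{X'\in Z:X'\text{ meets each of }X_1,\dots,X_n\}.\]

\begin{lemma}\label{Lemma: correlations}
Let $p\in P^\pm$. For almost every $s$, we have $t_n^\pm(ps;\cdot)=t_n^\pm(s;\cdot)$ almost everywhere for $(\varphi_s^\pm)^{\otimes n}$. Moreover, $t_1^+=\|\psi_s(X)\|^2$ is almost everywhere equal to a constant $\theta>0$.
\end{lemma}

\begin{proof}
By symmetry we treat the sign $+$. The group $P_G^+$ preserves the measure on $(\bG\times Z^n)/\Gamma$ given by $dg\otimes(\varphi^+_g)^{\otimes n}$. The function $t_n^+$ is defined on this space, and it is $L_G$-invariant because $\varphi^-$ is. It vanishes unless $X_1^{-1}X_i\subset\Lambda^6$ for all $i$. Now
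\[(g,X_1)\longmapsto\varphi^+_g\{X:X_1^{-1}X\subset\Lambda^6\}\]
is a $P_G^+$-invariant function on $\Omega$. It is finite by Lemma \ref{Lemma: proper} and constant by ergodicity. So $\{t_n^+>0\}$ has finite measure, and Mautner's lemma applies to $\arctan t_n^+$. This proves the first claim. The second follows from ergodicity and Lemma \ref{Lemma: meeting}.
\end{proof}

\subsection{A space with two actions}
Let $\nu_s$ be the image of $\varphi_s^+$ under $\psi_s$, and let $E_s\subset\cH_s$ be its support. It lies on the sphere of radius $\sqrt\theta$. For $D\subset Z$ compact, the set $\{v:\langle v,\mathbf 1_D\rangle>0\}$ has finite $\nu_s$-measure by Lemma \ref{Lemma: proper}. Hence
\[\cE:=\{(s,v):s\in\bS,\ v\in E_s\},\]
with the measure $ds\otimes\nu_s$, is a $\sigma$-finite standard measure space on which $\Gamma$ acts.

Let $\cG$ be the group of measure-preserving transformations of $\cE$, modulo null sets, that commute with $\Gamma$, cover the left translation by an element of $S$, and map fibres isometrically onto fibres. It is a topological group for the strong operator topology on $L^2(\cE)$. Elements covering $e$ are called \emph{vertical}.

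\begin{proposition}[Holonomy]\label{Proposition: holonomy}
The formulas
\[\tilde p\,(s,\psi_s(X))=(ps,\psi_{ps}(X))\quad(p\in P^+),\qquad\tilde p\,(s,v)=(ps,v)\quad(p\in P^-)\]
define continuous homomorphisms $P^+\to\cG$ and $P^-\to\cG$ that agree on $L$.
\end{proposition}

\begin{proof}
Let $p\in P^+$, so that $\varphi^+_{ps}=\varphi^+_s$. We have $\langle\psi_s(X_1),\psi_s(X_2)\rangle=t_2^+(s;X_1,X_2)$. By Lemma \ref{Lemma: correlations}, the image of $\varphi_s^+$ under $(\psi_s,\psi_{ps})$ is therefore supported on the graph of an isometry from $E_s$ onto $E_{ps}$. This isometry sends $\nu_s$ to $\nu_{ps}$. So the action of $P^+$ on $\bS\times Z$ descends to $\cE$.

Let $p\in P^-$, so that $\cH_{ps}=\cH_s$. We must show that $\nu_{ps}=\nu_s$. For relatively compact Borel sets $D_1,\dots,D_n\subset Z$, Fubini's theorem gives
\[\int\prod_{i=1}^n\langle v,\mathbf 1_{D_i}\rangle\,d\nu_s(v)=\int_{D_1\times\dots\times D_n}t_n^-(s;\cdot)\,d(\varphi_s^-)^{\otimes n}.\]
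By Lemma \ref{Lemma: correlations}, the right-hand side is unchanged when $s$ is replaced by $ps$. The functions $\langle v,\mathbf 1_{D_i}\rangle$ are bounded and vanish outside a set of finite measure, so their mixed moments determine their joint distribution away from the origin. These distributions determine $\nu_s$, since $\nu_s$ gives no mass to $0$.

For $p\in L$ we have $\psi_{ps}=\psi_s$, so the formulas agree. Continuity holds because measure-preserving Borel actions give continuous unitary representations.
\end{proof}

Write $\tilde U^\pm$ and $\tilde U_\alpha$ for the images of $U^\pm$ and $U_\alpha$. Let $\tilde S\subset\cG$ be generated by $\tilde U^+$ and $\tilde U^-$, and let $\hat S$ be generated by the images of $P^+$ and $P^-$. Then $\tilde S$ is normal in $\hat S$ and maps onto $S$. Let $C$ be the kernel of $\tilde S\to S$.

\subsection{From holonomy to model sets}
To $\xi=(s,v)\in\cE$ we attach the non-empty set
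\[\Xi(\xi):=\{\gamma\in\Gamma:\langle v,\mathbf 1_{Z_\gamma}\rangle>0\}.\]
The map $\Xi$ is $\Gamma$-equivariant and $P^-$-invariant, and $\Xi(s,\psi_s(X))\subset X\Lambda^2$. Therefore
\begin{equation}\label{Eq: coarse}
\Xi(\xi)^{-1}\,\Xi(\tilde p\,\xi)\subset\Lambda^6\quad\text{almost everywhere, for each }p\in P^+\cup P^-.
\end{equation}

Pull $\cE$ back to a bundle over $\bG$. Through $\Xi$, this bundle maps equivariantly to a space on which $\Gamma$ acts freely and properly. So it has a Borel fundamental domain for $\Gamma$, and we write $E$ for the quotient. The map $(g,X)\mapsto(g,\psi_g(X))$ makes $E$ a factor of $\Omega$. In particular, $E$ is a probability space and $P^+_G$ is ergodic on it.

An element of $\cG$ covering $s\in S$, together with a lift of $s$ to $G$, defines a measure-preserving transformation of $E$. So $\cG$ acts on the $R$-invariant functions on $E$. The same holds for the $\sigma$-finite space $E^{(2)}$, defined in the same way from the fibres $E_s\times E_s$.

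\begin{proposition}\label{Proposition: diameter}
If every element of $\tilde S$ is a product of at most $\ell\geq1$ elements of $\tilde U^+\cup\tilde U^-$, then $\Lambda^{24\ell}$ contains a model set.
\end{proposition}

\begin{proof}
By \eqref{Eq: coarse}, for $x,y\in\tilde S$ we have $\Xi(x\xi)^{-1}\Xi(y\xi)\subset\Lambda^{6\ell}$ almost everywhere. Take the essential union of the sets $\{(\xi,\gamma):\gamma\in\Xi(x\xi)\}\subset\cE\times\Gamma$ over all $x\in\tilde S$. It is attained by countably many $x$. It therefore defines a $\Gamma$-equivariant, $\tilde S$-invariant map $\Xi^*$ whose values are almost surely non-empty and satisfy $\Xi^*(\xi)^{-1}\Xi^*(\xi)\subset\Lambda^{6\ell}$.

The projection of $g\,\Xi^*(g,v)$ to $G$ depends only on the class of $(g,v)$ in $E$, so it is a random subset of $G$. Its law is $G$-invariant, because $\tilde S$ maps onto $S$. Apply Theorem \ref{Theorem: Machado} to $\Lambda^{3\ell}$.
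\end{proof}

\section{Rigidity of the holonomy group}\label{Section: Rigidity}

We now show that $C$ is central, and then bound its order.

\subsection{Vertical elements}
For vertical $b\in\cG$, define $R$-invariant functions on $E$ and $E^{(2)}$ by
\[D_b(v):=\|bv-v\|,\qquad K_b(v,v'):=\langle bv,v'\rangle.\]
Both depend on $b$ equivariantly for conjugation by $\cG$. The function $K_b$ determines $b$. It is square-integrable, since $b$ preserves the measure and $K_e$ is bounded with support of finite measure, by the proof of Lemma \ref{Lemma: correlations}.

If vertical elements $b_j$ tend to $e$, then $D_{b_j}\to0$ in measure on $E$. Indeed, choose a Borel map $F:\cE\to\ell^2$ that is isometric on fibres. Then $F\circ b_j\to F$ locally in measure, and this persists on the pull-back to $\bG$.

\begin{lemma}[Uniqueness of contracted lifts]\label{Lemma: unique}
If $x,x'\in\cG$ cover the same element of $S$ and are contracted by the same element of $\cG$, then $x=x'$.
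\end{lemma}

\begin{proof}
The vertical element $b=x^{-1}x'$ has conjugates $b_j\to e$. All the functions $D_{b_j}$ have the same distribution as $D_b$ on the probability space $E$. Hence $D_b=0$.
\end{proof}

\subsection{Finite rank bundles in case (II)}\label{Subsection: bundles}
This subsection is not needed for Theorem \ref{Theorem: uniform}. By a \emph{bundle} we mean a measurable bundle of separable complex Hilbert spaces over $Y$ with a unitary action of $L_G$. An \emph{irreducible} bundle is a non-zero bundle of finite rank with no proper non-zero invariant subbundle. By ergodicity its endomorphisms are constant scalars. Non-isomorphic irreducible subbundles of a bundle are orthogonal, so only countably many isomorphism types occur in any bundle. The group $H$ acts on these types by pull-back.

For irreducible $V$ and $V'$, put $H(V,V'):=\{h\in H:V\simeq h^*V'\}$. This set is analytic: after trivialising the bundles, it is the projection of a closed subset of $H\times L^0(Y,\mathrm U(n))$. It is empty or a coset of the stabiliser of the type of $V$. If it has positive measure, that stabiliser is open by the Steinhaus--Weil theorem, hence equal to the connected group $H$.

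Let $V$ run through the irreducible subbundles of $(L^2(\varphi^+_g))_g$, and $V'$ through those of the tensor powers of $(L^2(\varphi^+_{wg}))_g$. This gives countably many sets $H(V,V')$. \emph{We choose $h_0$ outside all those that are null.}

\begin{lemma}\label{Lemma: bundles}
The bundle $(L^2(E_g,\nu_g))_g$ is an orthogonal sum of irreducible bundles $V$, each invariant under $P_G^+$ and $P_G^-$. For each such $V$ and each $h\in H$, there is a unitary automorphism $\tilde h$ of $V$ that covers $h$ and commutes with $P_G^+$ and $P_G^-$.
\end{lemma}

\begin{proof}
Here each $\nu_g$ is a probability measure with bounded support, so polynomials are dense in $L^2(E_g,\nu_g)$. Hence the $L_G$-equivariant maps
\[T_nf:=\int f(v)\,v^{\otimes n}\,d\nu_g(v)\in\cH_g^{\otimes n}\otimes\mathbb C\qquad(n\geq0)\]
have no common kernel. The Hilbert--Schmidt operator with kernel $\exp\langle v,v'\rangle$ equals $\sum_nT_n^*T_n/n!$, so it is injective. It commutes with $P_G^\pm$, and its eigenvalues are constant by ergodicity. Its eigenspaces are thus $P_G^\pm$-invariant bundles of finite rank. Split them into irreducible bundles $V$. Mautner's lemma, applied to the orthogonal projection onto $V$, shows that $V$ is $P_G^\pm$-invariant.

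Each $V$ embeds in $(L^2(\varphi_g^+))_g$ by composition with $\psi_g$. By some $T_n$, it also embeds in the pull-back by $h_0$ of a tensor power of $(L^2(\varphi^+_{wg}))_g$. So $h_0$ lies in one of the sets $H(V,V')$ above, which must have positive measure. Hence $V\simeq h^*V$ for all $h\in H$. Such an isomorphism is an $L_G$-fixed section of $\Hom(V,h^*V)$, so it is $P_G^\pm$-fixed by Mautner's lemma.
\end{proof}

\subsection{Centrality}
The next proposition is the only place where the conditions on rank in Assumption \ref{Assumption: cases} are used.

\begin{proposition}\label{Proposition: commute}
Let $\alpha\in\Phi$. If $b\in\hat S$ is vertical and commutes with $\tilde a$ for all $a\in A_\alpha$, then $b$ commutes with $\tilde S$.
\end{proposition}

\begin{proof}
Mautner's lemma applied to $K_b\in L^2(E^{(2)})$ shows that $b$ commutes with $\tilde U_\beta$ for all $\beta\neq\pm\alpha$. By symmetry it remains to treat $\tilde U_\alpha$.

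Suppose that $\alpha$ belongs to a factor of rank at least $2$. Let $u\in U_\alpha\cap\langle U_\beta,U_{\beta'}\rangle$ be as in (S3), and let $x\in\langle\tilde U_\beta,\tilde U_{\beta'}\rangle$ cover $u$. Some $a\in A$ contracts both $U_\beta$ and $U_{\beta'}$, hence also $U_\alpha$. Then $\tilde a$ contracts $x$ and $\tilde u$, so $\tilde u=x$ by Lemma \ref{Lemma: unique}. Thus $b$ commutes with $\tilde u$, and such elements generate $\tilde U_\alpha$.

Suppose that $\alpha$ belongs to a rank one factor $S_i$, so that we are in case (II). By Mautner's lemma, a function on $Y$ invariant under $(A_\alpha)_G\times H$ is invariant under $(S_j)_G$ for all $j\neq i$. It is then constant, because $p_i(\Gamma)$ is dense.

Fix $V$ as in Lemma \ref{Lemma: bundles}. Let $\mathcal A$ be the space of $L^2$-sections of $\End(V)$ fixed by $(A_\alpha)_G$ and by all the $\tilde h$. The pointwise inner product of two such sections is constant, so $\mathcal A$ is finite-dimensional. The group $AU_\alpha$ acts on $\mathcal A$ by a continuous unitary representation $\pi$. If $a$ contracts $U_\alpha$ and $u\in U_\alpha$, then
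\[\|\pi(u)-1\|=\|\pi(a^jua^{-j})-1\|\longrightarrow0.\]
So $U_\alpha$ acts trivially. Since $b\in\hat S$, its action on $V$ commutes with all the $\tilde h$, and so defines an element of $\mathcal A$. Hence the vertical element $[b,\tilde u]$ acts trivially on every $V$, and is trivial.
\end{proof}

\begin{proposition}\label{Proposition: central}
The group $C$ is central in $\hat S$, and $\tilde S$ is perfect.
\end{proposition}

\begin{proof}
Let $\tilde N$ be the group of those $n\in\tilde S$ that cover some $\bar n\in N$ and satisfy $n\tilde U_\beta n^{-1}=\tilde U_{\bar n\beta}$ for all $\beta\in\Phi$.

\emph{Step 1: reflections lift to $\tilde N$.} Let $\alpha$ be simple and $e\neq u\in U_{-\alpha}$. Write $u=u_1\bar nu_2$ as in (S1), and put $n:=\tilde u_1^{-1}\tilde u\,\tilde u_2^{-1}$. We claim that $n\in\tilde N$.

Given $\beta$, choose $a\in A$ contracting $U_\beta$ and put $a'=\bar na\bar n^{-1}$. The element $n$ commutes with the lift of $A_\alpha$. Hence so does the vertical element $n\tilde an^{-1}(\tilde a')^{-1}$. By Proposition \ref{Proposition: commute}, $n\tilde an^{-1}$ and $\tilde a'$ act in the same way on $\tilde S$ by conjugation. So $\tilde a'$ contracts $n\tilde U_\beta n^{-1}$. It also contracts $\tilde U_{\bar n\beta}$, and Lemma \ref{Lemma: unique} proves the claim.

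\emph{Step 2: $\tilde S=\tilde U^+\tilde N\tilde U^+$.} The simple reflections generate the Weyl group. So $\tilde S$ is generated by $\tilde U^+$ and the elements $n\in\tilde N$ that induce simple reflections $s_\alpha$. It suffices to show that the right-hand side is stable under left multiplication by such an $n$.

Write $U^+=U'U_\alpha$, where $U'$ is generated by the other positive root groups. As $s_\alpha$ permutes these, $n\tilde U^+=\tilde U'\tilde U_{-\alpha}n$. So we need only show that $\tilde un'\in\tilde U^+\tilde N\tilde U^+$ for $e\neq u\in U_{-\alpha}$ and $n'\in\tilde N$. This is clear if $n'^{-1}\tilde U_{-\alpha}n'\subset\tilde U^+$. Otherwise $n'^{-1}\tilde U_\alpha n'\subset\tilde U^+$, and Step 1 gives some $n''\in\tilde N$ with
\[\tilde un'=\tilde u_1\,n''n'\,(n'^{-1}\tilde u_2n')\in\tilde U^+\tilde N\tilde U^+.\]

\emph{Step 3: conclusion.} Let $x\in\tilde S$ cover $l\in L$, and write $x=\tilde u_1n\tilde u_2$ as in Step 2. By (S1), $n$ covers $l$, so it normalises $\tilde U^+$. Then $xn^{-1}$ is a vertical element of $\tilde U^+$, and $x=n\in\tilde N$. Since each $\tilde U_\beta$ maps injectively to $S$, conjugation by $x$ agrees with conjugation by $\tilde l$ on every $\tilde U_\beta$, hence on $\tilde S$.

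Taking $l=e$ shows that $C$ is central in $\tilde S$. Every $\tilde l$ acts on $\tilde S$ by an inner automorphism, so $C$ is central in $\hat S$. Finally, if $l\in A$ contracts $U_\beta$, the commutators $[l,u]$ with $u\in U_\beta$ generate $U_\beta$. So $\tilde U_\beta\subset[\tilde S,\tilde S]$ for all $\beta$.
\end{proof}

\subsection{The order of the kernel}
In case (II), let $\mathfrak M(\Gamma)\subset H^2(S;\T)$ consist of the classes $\omega$ with the following property: for some $\omega'\in H^2(H;\T)$, the pull-back of $\omega\omega'$ to $\Gamma$ is the multiplier of a finite-dimensional projective unitary representation. Taking tensor products and duals shows that $\mathfrak M(\Gamma)$ is a subgroup. Put
\[d:=|H^2(S;\T)|\ \text{ in case (I)},\qquad d:=|\mathfrak M(\Gamma)|\ \text{ in case (II)}.\]

\begin{proposition}\label{Proposition: order}
If $d$ is finite, then $|C|\leq d$.
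\end{proposition}

\begin{proof}
Choosing the decompositions of (S2) in a Borel way gives a Borel section $\sigma:S\to\tilde S$. Put $c(s,s'):=\sigma(s)\sigma(s')\sigma(ss')^{-1}\in C$. Then $\chi\mapsto[\chi\circ c]$ is a homomorphism from the continuous characters of $C$ to $H^2(S;\T)$.

This homomorphism is injective. Indeed, if $\chi(c(s,s'))=f(s)f(s')f(ss')^{-1}$, then $b\sigma(s)\mapsto\chi(b)f(s)$ is a homomorphism $\tilde S\to\T$. It is trivial because $\tilde S$ is perfect, and so $\chi=1$.

It remains to find continuous characters that separate the points of $C$ and whose classes, in case (II), lie in $\mathfrak M(\Gamma)$. They generate a group of order at most $d$, and $C$ embeds in its dual.

\emph{Case (I).} For $b\in C$, the function $D_b$ is $P_G^+$-invariant by Proposition \ref{Proposition: central}, hence equal to a constant $|b|$. This defines a continuous invariant metric on the abelian group $C$. Likewise, the $\nu_s$-measure of the open ball of radius $\rho$ around $v\in E_s$ is almost everywhere equal to a constant $V(\rho)>0$. It is finite for $\rho\leq\sqrt\theta$, because $K_e(v,\cdot)\geq\theta/2$ on such a ball.

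Let $0<\varepsilon\leq\sqrt\theta$, and let $b_1,\dots,b_n\in C$ be $\varepsilon$-separated with $|b_i|\leq\sqrt\theta/2$. The balls of radius $\varepsilon/2$ around the points $b_iv$ are disjoint, so $n\leq V(\sqrt\theta)/V(\varepsilon/2)$. The completion of $C$ is therefore a locally compact abelian group, and its characters separate points.

\emph{Case (II).} Since $C$ commutes with $L_G$, it acts on each bundle $V$ of Lemma \ref{Lemma: bundles} by a continuous character $\chi_V$. These characters separate points. Through $\sigma$, the group $G$ acts projectively on $V$ with multiplier $\chi_V\circ c$. The lifts $\tilde h$ are unique up to scalars, so a Borel choice of them gives a commuting projective action of $H$. Since $\bG$ is transitive on $Y$, Mackey's imprimitivity theorem for projective representations \cite[\S6]{Mackey} shows that $V$ is induced from a finite-dimensional projective representation of $\Gamma$ with the restricted multiplier. Thus $[\chi_V\circ c]\in\mathfrak M(\Gamma)$.
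\end{proof}

\section{Model sets in bounded powers}\label{Section: Proofs}

\subsection{The uniform bound}

\begin{theorem}[Technical version]\label{Theorem: technical}
Under Assumption \ref{Assumption: cases}, if $d$ is finite, then $\Lambda^{24(2r+1)d}$ contains a model set.
\end{theorem}

\begin{proof}
Consider the Cayley graph of $\tilde S$ with respect to $\tilde U^+\cup\tilde U^-$. By (S2) and Proposition \ref{Proposition: order}, it is covered by at most $d$ balls of radius $r$. A geodesic has at most $2r+1$ vertices in each ball, so the diameter is at most $(2r+1)d$. Apply Proposition \ref{Proposition: diameter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: uniform}]
Use case (I) with $\Gamma=\langle\Lambda\rangle$, together with (S4). For $\SL_n(\R)$ with $n\geq3$, we have $r=4$ and $d=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: dichotomy}(1)]
Let $(G,H,\Gamma)$ be a scheme whose model sets are commensurable with $\Lambda$. Passing to an open subgroup of $H$, or to its quotient by a compact normal subgroup, does not change their commensurability class. By the Gleason--Yamabe theorem we may thus take $H$ connected. By (A1), $\Lambda_0:=\Lambda^2\cap\Gamma$ is an approximate lattice commensurable with $\Lambda$, and so $\tau(\Lambda_0)$ is relatively compact.

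Let $S_i$ have rank one. The closure of $p_i(\Gamma)$ has finite co-volume. If $p_i(\Gamma)$ were not dense, it would be a lattice by (S5), commensurable with $p_i(\Lambda_0)$ by (A3) and (A2). This is excluded by hypothesis. So case (II) applies to $\Lambda_0$, with $d\leq|H^2(S;\T)|$.
\end{proof}

\subsection{Bohr sets}

\begin{lemma}\label{Lemma: Bohr}
Let $M\subset G$ be a model set and $p$ a homomorphism defined on $G$. If $p(M)$ is a syndetic subset of a group $\Gamma_1$, then it contains a Bohr set of $\Gamma_1$.
\end{lemma}

\begin{proof}
Write $M=\tau^{-1}(W)$ for a scheme $(G,H,\Gamma)$, and put $\Gamma_0=\langle M\rangle$. Then $\tau$ induces a homomorphism with dense image
\[p(\Gamma_0)\longrightarrow K:=\overline{\tau(\Gamma_0)}\big/\overline{\tau(\Gamma_0\cap\ker p)}.\]
The group $K$ is compact, since $p(M)$ is syndetic and has relatively compact image. The image of the interior of $W$ is a neighbourhood of $e$ in $K$ whose preimage lies in $p(M)$. By the Peter--Weyl theorem, $p(M)$ contains $\{\gamma:\|\pi(\gamma)-1\|<\varepsilon\}$ for some $0<\varepsilon<1$ and some finite-dimensional unitary representation $\pi$ of $p(\Gamma_0)$. This group has finite index in $\Gamma_1$. Replacing $\pi$ by the induced representation gives the required Bohr set.
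\end{proof}

Let $\varepsilon>0$ and let $Q$ be a compact group with a compatible bi-invariant metric. A map $f$ from a group $\Gamma$ to $Q$ is an \emph{$\varepsilon$-homomorphism} if $\dist(f(xy),f(x)f(y))\leq\varepsilon$ for all $x,y$. The set
\[B_f:=\{x^{-1}y:\dist(f(x),f(y))\leq\varepsilon\}\]
is symmetric and contains $e$. It is syndetic because $f(\Gamma)$ has a finite $\varepsilon$-net.

\begin{lemma}\label{Lemma: factor}
If $B_f^m$ contains a Bohr set, then there are a compact group $K$, a homomorphism $\tau:\Gamma\to K$ and a Borel $5m\varepsilon$-homomorphism $\bar f:K\to Q$ such that $\dist(f,\bar f\circ\tau)\leq4m\varepsilon$.
\end{lemma}

\begin{proof}
We have $\dist(f,e)\leq2\varepsilon$ on $B_f$, hence $\dist(f,e)\leq3m\varepsilon$ on $B_f^m$. Suppose that $\tau^{-1}(W)\subset B_f^m$, where $\tau:\Gamma\to K$ has dense image. Then $\dist(f(x),f(y))\leq4m\varepsilon$ whenever $\tau(x^{-1}y)\in W$. Choose a symmetric conjugation-invariant neighbourhood $W_1$ of $e$ with $W_1^3\subset W$, and a Borel map $j:K\to\Gamma$ with finitely many values such that $\tau(j(k))\in kW_1$. Then $\bar f=f\circ j$ works.
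\end{proof}

For a map $f$ to an abelian group, write $\delta f(x,y)=f(x)+f(y)-f(xy)$.

\begin{lemma}\label{Lemma: obstruction}
Let $\kappa$ be a real $2$-cocycle on $\Gamma$ with $\|\kappa\|_\infty\leq\varepsilon:=1/(100m)$, and suppose that it is not the coboundary of a bounded function. If $f:\Gamma\to\R/\Z$ satisfies $\delta f=\kappa\bmod1$, then $B_f^m$ contains no Bohr set.
\end{lemma}

\begin{proof}
Otherwise, take $\bar f$ from Lemma \ref{Lemma: factor}, and lift $\delta\bar f$ to a real function $\bar\kappa$ with $|\bar\kappa|\leq1/20$. The coboundary of $\bar\kappa$ is integer-valued and less than $1$ in absolute value, so $\bar\kappa$ is a cocycle. Hence $\bar\kappa=\delta\bar b$, where $\bar b(k)=\int_K\bar\kappa(k,k')\,dk'$, and $\chi=\bar f-\bar b$ is a character of $K$. Now $f-\chi\circ\tau$ lifts to a real function $b$ with $|b|\leq1/10$. The function $\delta b-\kappa$ is integer-valued and less than $1$ in absolute value. So $\kappa=\delta b$, a contradiction.
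\end{proof}

\subsection{End of the proofs of Theorems \ref{Theorem: dichotomy} and \ref{Theorem: Bogolyubov}}

\begin{proof}[Proof of Theorem \ref{Theorem: dichotomy}(2)]
This extends \cite[Prop. 1.2]{MaDef}. Let $p_i(\Lambda)$ be commensurable with a rank one lattice $\Gamma_1$. By \cite{Brooks,Fuj}, $\Gamma_1$ has a quasi-morphism $q$ at unbounded distance from every homomorphism. Apply Lemma \ref{Lemma: obstruction} to $f=tq\bmod1$ with $t>0$ small. We obtain a symmetric syndetic set $B\subset\Gamma_1$ such that $B^{2n}$ contains no Bohr set.

By (A1), $\Lambda':=\Lambda^2\cap p_i^{-1}(B^2)$ is an approximate lattice commensurable with $\Lambda$. If $\Lambda'^n$ contained a model set $M$, then $p_i(M)\subset B^{2n}$ would be syndetic in $\Gamma_1$ by (A2). This contradicts Lemma \ref{Lemma: Bohr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: Bogolyubov}]
Assume (2). We are in case (II), with $R$ and $H$ trivial. Let $\omega\in\mathfrak M(\Gamma)$ be the multiplier of a projective representation $\pi$, rescaled to take values in $\mathrm{SU}(n)$. As $\Gamma$ is finitely generated \cite[\S IX.3]{Mar}, so is the group generated by $\pi(\Gamma)$ and the centre of $\mathrm{SU}(n)$. By Malcev's theorem, this group has a finite index subgroup containing no non-trivial scalar. So $\omega$ vanishes on a finite index subgroup of $\Gamma$. Hence $d$ is finite, and (1) follows from Theorem \ref{Theorem: technical}, (A2) and Lemma \ref{Lemma: Bohr}. Without Hermitian factors, $d\leq|H^2(S;\T)|<\infty$.

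Suppose that (2) fails, and fix $m$. The classes in (2) form an infinite subgroup of $H^2(S;\T)$. By (S4), this subgroup contains a non-trivial class $e^{2\pi i\kappa}$, where $\kappa$ is a continuous real cocycle with $\|\kappa\|_\infty\leq1/(100m)$. On some finite index subgroup $\Gamma_1$ we have $\kappa=\delta f\bmod1$. Restriction to a lattice is injective in continuous bounded cohomology \cite[\S8.6]{Monod}, so Lemma \ref{Lemma: obstruction} applies on $\Gamma_1$. The set $B_f$ is syndetic in $\Gamma$, and $B_f^m$ contains no Bohr set. Thus (1) fails.
\end{proof}

\section{Remarks and consequences}\label{Section: Remarks}

In the two corollaries below, $\Gamma$ and $m$ satisfy Theorem \ref{Theorem: Bogolyubov}(1).

\emph{Approximate homomorphisms.} Uniform approximate homomorphisms of higher-rank lattices have been studied for unitary groups with submultiplicative norms \cite{BOT,GLMR} and for symmetric groups \cite{BC}. Lemma \ref{Lemma: factor} gives a statement for all compact targets and all bi-invariant metrics.

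\begin{corollary}
Every $\varepsilon$-homomorphism from $\Gamma$ to a compact metric group is within $4m\varepsilon$ of a map $\bar f\circ\tau$, where $\tau$ is a homomorphism to a compact group and $\bar f$ is a Borel $5m\varepsilon$-homomorphism.
\end{corollary}

\emph{Minimal flows.} Let $\Gamma$ act minimally on a compact Hausdorff space $X$. A pair $(x,y)$ is \emph{regionally proximal} if there are nets $x_i\to x$, $y_i\to y$ and $\gamma_i\in\Gamma$ such that $\gamma_ix_i$ and $\gamma_iy_i$ have a common limit. When there is an invariant measure, this relation defines the maximal equicontinuous factor \cite{McM}. In general it need not be transitive.

\begin{corollary}
Two points of $X$ with the same image in the maximal equicontinuous factor are joined by a chain of $m+1$ regionally proximal pairs.
\end{corollary}

\begin{proof}
Let $x,y$ be such points, with open neighbourhoods $O,O'$. The set $B=\{\gamma:\gamma O\cap O\neq\emptyset\}$ is symmetric and syndetic, so $B^m$ contains a Bohr set $\tau^{-1}(W)$, where $\tau:\Gamma\to K$.

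Since $K$ acts on $X\times K$ by automorphisms from the right, $(x,e)$ lies in a minimal set $M$. The fibres of $M$ over $X$ are cosets of the stabiliser $K_0$ of $M$ in $K$. They define a continuous equivariant map from $X$ to the equicontinuous flow $K/K_0$. Hence $(y,e)\in M$, and there is $\gamma=b_1\cdots b_m\in B^m$ with $\gamma x\in O'$.

Consecutive sets among $O,\,b_1O,\,\dots,\,b_1\cdots b_mO$ intersect. So $x$ and $\gamma x$ are joined by a chain of $m+1$ pairs, each lying in a translate of $O$. Shrink $O$ and $O'$ and pass to a limit.
\end{proof}

\emph{Dependence on the ambient group.} No exponent works for all $S$, even when the rank is fixed. Let $S=\mathrm{SO}(n,3)^0$ with $n\geq5$, and let $\Gamma$ be its group of integer points. Let $f(g)$ be the orthogonal part of the polar decomposition of $g$. The matrix $g-f(g)$ has rank at most $6$. So $f$ is an $\varepsilon$-homomorphism for the normalised trace norm, with $\varepsilon=36/(n+3)$.

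Suppose that $B_f^m\subset\Gamma$ contains a Bohr set. By superrigidity \cite{Mar}, it then contains a finite index subgroup $\Gamma_1$, on which $\|f-1\|\leq3m\varepsilon$. Choose an orthogonal $k\in S$ with $\|k-1\|\geq1$. By the Howe--Moore theorem, $\Gamma_1$ contains elements $\gamma=okao'$ with $a\in A$ and $o,o'$ arbitrarily close to $1$. The matrix $f(\gamma)-oko'$ has rank at most $12$ and operator norm at most $3$. Hence $(3m+1)\varepsilon\geq1$, and $m\geq(n+3)/144$.

\emph{Hermitian groups.} Theorem \ref{Theorem: technical} also covers laminar approximate lattices without lattice factor when $S$ has Hermitian factors, with an exponent linear in $|\mathfrak M(\Gamma)|$. Approximate lattices in semi-simple groups are laminar \cite{Hr}. A bound on $|\mathfrak M(\Gamma)|$ depending only on $S$ would therefore settle the remaining cases of Question \ref{Question: Machado}.

\end{document}
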